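\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb,amsfonts}

\title[Chen's birationality criteria on 3-folds]{A short proof of Chen's birationality criteria on 3-folds with $p_g>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\map}{\varphi}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\lsgeq}{\succcurlyeq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We reprove Meng Chen's criteria for the birationality of $\map_m$ ($m=4,5,6,7$) on minimal 3-folds of general type with $p_g\geq 2$. The classification in the original proof is replaced by three inequalities among three numbers. For $\map_4$, the volume bounds $28$, $180$, $855$ drop to $\frac{108}{5}$, $81$, $81$.
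\end{abstract}
\maketitle

\section{\bf Introduction}

The ground field $k$ is algebraically closed of characteristic zero.

Let $X$ be a minimal projective 3-fold of general type with $p_g(X)\geq 2$, and let $\map_m$ be its $m$-canonical map. M.~Chen \cite{IJM} showed that $\map_8$ is birational, and that so is $\map_6$ when $p_g\geq 3$ and $\map_5$ when $p_g\geq 4$. Chen and D.-Q.~Zhang \cite{MZ} determined when $\map_4$ is birational for $p_g\geq 5$. The remaining cases are the subject of \cite{C14}. The purpose of this paper is to give a short proof of the main theorem of \cite{C14} which assumes none of these results.

\begin{thm}[Chen {\cite[Theorem 1.1]{C14}}]\label{m1}
Suppose that $X$ is a minimal projective 3-fold of general type with $p_g(X)\geq 2$.
\begin{itemize}
\item[(1)] $\map_7$ fails to be birational exactly when $X$ has a genus 2 curve family of canonical degree $\frac23$ (see Definition \ref{CF}). In that case $p_g(X)=2$.
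\item[(2)] If $\map_6$ is not birational, then $p_g(X)=2$ and $K_X^3\leq \frac{16}{3}$.
\item[(3)] If $\map_5$ is not birational, then either $p_g(X)=3$ and $K_X^3\leq 6$, or $p_g(X)=2$ and $K_X^3\leq 81$.
\end{itemize}
\end{thm}

In \cite{C14} the bound in (2) is $6$. The same argument gives the second theorem of \cite{C14}, which is stated there for $K_X^3>28$, $180$, $855$ when $p_g=4$, $3$, $2$ respectively.

\begin{thm}\label{m4}
Suppose that $X$ is a minimal projective 3-fold of general type and that one of the following holds:
\begin{itemize}
\item[(1)] $p_g(X)\geq 5$;
\item[(2)] $p_g(X)=4$ and $K_X^3>\frac{108}{5}$;
\item[(3)] $p_g(X)\in\{2,3\}$ and $K_X^3>81$.
\end{itemize}
Then $\map_4$ fails to be birational exactly when $X$ has a genus 2 curve family of canonical degree 1.
\end{thm}

We take a surface $S$ moving in the canonical system and a curve $C$ of genus $g$ moving on $S$. Let $a$ and $b$ be the least numbers for which $aK_X-S$ and $bK_X|_S-C$ are pseudo-effective. Put $\xi=(K_X\cdot C)$ and $c=2/\xi$, and let $q$ be the denominator of $\xi$. If $\map_m$ is not birational and $C$ is suitably chosen, then
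$$a+b+c\geq m-1,\qquad (1+a+b)\,\xi\geq 2g-1-\frac1q,\qquad abc\,K_X^3\leq 12.$$
The first two inequalities bound $a$, $b$, $c$ from below, and the third then bounds the volume. The two proofs of Theorem \ref{m1} compare as follows.
\medskip

\begin{center}{\small
\begin{tabular}{p{5.9cm}|p{5.4cm}}
{\bf In \cite{C14}} & {\bf Here}\\
\hline\hline
large $p_g$ and irrational pencils are quoted from \cite{IJM} & they are covered by the general argument\\
\hline
fourteen claims, according to $m$, $p_g(X)$ and the type of the fibre & two cases, $p_g(S)=1$ and $p_g(S)\geq 2$, with $m=5,6,7$ treated together\\
\hline
the bound for $\xi$ is improved by iteration in each case & one inequality in closed form\\
\hline
Ma\c{s}ek's criterion for $\bQ$-divisors & not needed\\
\hline
the restriction of $|7K_X|$ to a curve on a $(1,2)$ surface is computed & a parity argument, which also settles $m=4$\\
\hline\hline
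\end{tabular}}
\end{center}
\medskip

\noindent{\bf Example.} As recalled in \cite[Example A]{C14}, $\map_7$ is not birational on the general $X_{16}\subset\bP(1,1,2,3,8)$, and $\map_5$ is not birational on the general $X_{12}\subset \bP(1,1,1,2,6)$. Section \ref{part2} shows that $(a,b,c)=(1,2,3)$ for the first and $(a,b,c)=(1,1,2)$ for the second. Thus $a$, $b$, $c$ play the role of the three middle weights.
\medskip

Finer classifications, with longer proofs, have appeared since \cite{C14}. Chen and Q.~Zhang \cite{CZ} treated $\map_4$ for $p_g=4$. Chen, Hu and Penegini \cite{CHP1,CHP2} treated $p_g\leq 3$ with the help of baskets of singularities. We do not recover those results.

Many of our ingredients come from this literature. We prove them again in order to be self-contained, and their origins are as follows.
\begin{itemize}
\item[$\diamond$] The numbers $1/a$, $1/b$, $\xi$ are the $\mu$, $\beta$, $\xi$ of \cite{CHP2}. Lemmas \ref{curve} and \ref{sum} are a form of \cite[Theorem 3.6]{MZ}, and two curves of a pencil are distinguished as in \cite[\S 3.2]{CZ}. Lemma \ref{res} is essentially the restriction inequality \cite[Lemma 3.7]{MZ}, with the proof of \cite{CZ} and \cite[Corollary 2.3]{CCJ}.
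\item[$\diamond$] Lemma \ref{vol} multiplies two estimates, versions of which are applied separately in \cite{C14}. Using their product, and taking $C$ from $|K_S|$ whenever $p_g(S)\geq 2$, is what removes most of the cases.
\item[$\diamond$] The congruence used in Lemma \ref{den} occurs, for integral $a+b$, in Yu \cite[Lemma 2.4]{Yu}. For the canonical curves of a pencil of $(1,2)$ surfaces, Lemma \ref{inv} is in \cite[Lemma 2.5]{Yu}; see also \cite[Proposition 4.6]{MZ}. We use the hyperelliptic involution to treat an arbitrary genus 2 family.
\item[$\diamond$] Claim \ref{pg1} combines the even divisor argument of \cite{MZ,C14} with the extension of tricanonical forms used in \cite{CZ,CHP2}. The use of a ruling in Section \ref{four} follows \cite[Claim 4.5]{MZ} and \cite{CZ}.
\end{itemize}
\medskip

{\small
\noindent ``$\sim$'', ``$\sim_\bQ$'' and ``$\equiv$'' stand for linear, $\bQ$-linear and numerical equivalence;

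\noindent ``$\Lambda\lsgeq\Lambda'$'' means that $\Lambda\supset \Lambda'+R$ for a fixed effective divisor $R$;

\noindent ``$\JJ(\Delta)$'' is the multiplier ideal of an effective $\bQ$-divisor $\Delta$.}

\section{\bf The setting, definitions and lemmas}

\subsection{\bf Notation and setting}\label{set}\

From now on $X$ is a projective 3-fold with $\bQ$-factorial terminal singularities, $K_X$ is nef and big, and $p_g(X)\geq 2$.

\begin{defn}\label{CF}
A {\it curve family} on $X$ consists of the images of the fibres of a fibration $Y\to W$, where $Y\to X$ is a birational morphism from a normal variety and $W$ is a surface. Its {\it genus} is the genus of a general fibre. Its {\it canonical degree} is the degree of $K_X$ on the image of a general fibre.
\end{defn}

A {\it generic irreducible element} of a free linear system of positive dimension is a component of its general member. It is smooth, and it is the whole member unless the system is composed of a pencil.

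Choose a resolution $\pi:X'\to X$ on which the moving part $|M|$ of $|K_{X'}|$ is free. Write $K_{X'}=H+E$, where $H=\pi^*(K_X)$ and $E\geq 0$ is exceptional. Then
\begin{equation}\label{E}
D\geq nE\quad\text{for every } D\in|nK_{X'}|.
\end{equation}
In particular $H-M$ is pseudo-effective. Let $X'\overset{f}\to\Gamma\to\Sigma\subset\bP^{p_g(X)-1}$ be the Stein factorization of the canonical map, and put $d_1=\dim\Sigma$. When $d_1=1$ we blow up further, so that the moving part of the canonical system of a general fibre of $f$ is free.

Fix a generic irreducible element $S$ of $|M|$, and write $M\equiv pS$. If $d_1\geq 2$, then $p=1$. If $d_1=1$, then $p\geq p_g(X)-1$, with equality only if $\Gamma\cong\bP^1$. Since $K_S=(K_{X'}+S)|_S$, the surface $S$ is of general type and $p_g(S)>0$. Let $\sigma:S\to S_0$ be the contraction to its minimal model, and put
$$L=H|_S,\qquad K_0=\sigma^*(K_{S_0}).$$
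Both are nef and big.

\subsection{\bf Quoted results}\

Apart from textbook material, including Kawamata--Viehweg vanishing \cite[\S 9.1]{Laz}, we use the following.

\begin{fact}[Kawamata {\cite[Theorem A]{Kaw}}]\label{ext}
Let $Z$ be a smooth prime divisor on a smooth projective variety $V$. Suppose that $K_V+Z$ is $\bQ$-linearly equivalent to the sum of an ample $\bQ$-divisor and an effective $\bQ$-divisor not containing $Z$. Then $H^0(V,n(K_V+Z))\to H^0(Z,nK_Z)$ is surjective for $n\geq 2$.
\end{fact}

As $K_{X'}$ is big, this applies to a generic irreducible element of any free system on $X'$.

\begin{fact}[Siu, see {\cite[Theorem 2.2.15]{Laz}}]\label{siu}
If $A$ and $B$ are nef $\bQ$-divisors on a projective $n$-fold and $A^n>n(A^{n-1}\cdot B)$, then $A-B$ is big.
\end{fact}

\begin{fact}\label{surf}
Let $S_0$ be a minimal surface of general type.
\begin{itemize}
\item[(1)] If $p_g(S_0)=1$, then $|2K_{S_0}|$ is free \cite{CC,Fr,Reider}, $|3K_{S_0}|$ gives a birational map \cite{Bom}, and $K_{S_0}^2\leq 9\chi(\OO_{S_0})\leq 18$ \cite{Miy}.
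\item[(2)] If $K_{S_0}^2\geq 10$ and $|2K_{S_0}|$ does not give a birational map, then $S_0$ has a fibration by curves of genus 2 \cite{Reider}.
\end{itemize}
\end{fact}

Part (2) is not needed for Theorem \ref{m1}.

\subsection{\bf Three general lemmas}\

The first lemma gives the non-birationality statements of both theorems.

\begin{lem}\label{inv}
If $X$ has a genus 2 curve family of canonical degree $\xi$, and $m\xi<5$, then $\map_m$ is not birational.
\end{lem}
\begin{proof}
We may assume that the family comes from a fibration on $X'$. Let $C$ be a general fibre, so that $K_{X'}|_C\sim K_C$. The hyperelliptic involution $\iota$ of the generic fibre is a birational automorphism of $X'$. It therefore preserves $|mK_{X'}|$, and the fixed part $B$ of $|mK_{X'}||_C$ is $\iota$-invariant. A member of $|K_{X'}|$ cuts out on $C$ a divisor of the form $P+\iota P$, so $B\leq m(P+\iota P)$.

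By \eqref{E}, the moving part of $|mK_{X'}||_C$ has degree at most $m\xi<5$. If the degree is at most 3, the moving part has dimension at most 1. If the degree is 4, then $\deg B=2m-4$. Hence $B=(m-2)(P+\iota P)$, whether or not $P=\iota P$, and the moving part lies in $|2K_C|$. In neither case is $\map_m|_C$ birational.
\end{proof}

The next lemma is a standard form of the vanishing theorem.

\begin{lem}\label{lift}
On a smooth projective variety $V$, let $N$ be a divisor, $Z$ a smooth divisor (possibly disconnected), and $\Delta$ an effective $\bQ$-divisor containing no component of $Z$. If $N-Z-\Delta$ is nef and big, then every section of $\OO_Z(K_V+N)\otimes\JJ(\Delta|_Z)$ extends to a section of $\OO_V(K_V+N)\otimes\JJ(\Delta)$.
\end{lem}
\begin{proof}
Let $\mu:V'\to V$ be a log resolution of $Z+\Delta$, and let $Z'$ be the strict transform of $Z$. Put $B=K_{V'}+\mu^*(N-Z)-\rounddown{\mu^*\Delta}$. Kawamata--Viehweg vanishing gives $H^1(V',B)=0$, so $H^0(V',B+Z')\to H^0(Z',(B+Z')|_{Z'})$ is surjective. By adjunction and the definition of $\JJ$, the target is the first space of sections in the statement. The source is contained in the second, because $Z'\leq\mu^*Z$.
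\end{proof}

\begin{lem}\label{res}
If $aH-S$ is pseudo-effective, then so are $K_0-L$ and $(1+a)L-K_0$. Here $S$ may be a generic irreducible element of any free system on $X'$.
\end{lem}
\begin{proof}
The class $K_S-L=(E+S)|_S$ is $\bQ$-effective and $L$ is nef. By the negativity lemma for $\sigma$, the class $K_0-L$ is $\bQ$-effective.

For rational $t>a$ the class $tH-S$ is big. So $tH\sim_\bQ rS+\Delta$, where $r\geq 1$ and $\Delta\geq 0$ does not contain $S$. Dividing by $r$, we find a rational number $a'\leq t$ with
\begin{equation}\label{D1}
a'H\sim_\bQ S+\Delta_1,\qquad \Delta_1\geq 0,\qquad S\not\subset\text{Supp}(\Delta_1).
\end{equation}
For large and divisible $n$ we get
$$n(1+a')K_{X'}\sim n(K_{X'}+S)+n(\Delta_1+a'E).$$
By Fact \ref{ext}, $|n(1+a')K_{X'}||_S\supset|nK_0|+R$ for some effective $R$. Since $|nK_0|$ is free, \eqref{E} gives $R\geq n(1+a')E|_S$. Hence $(1+a')L-K_0$ is $\bQ$-effective, and $(1+t)L-K_0$ is pseudo-effective. Now let $t$ tend to $a$.
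\end{proof}

\subsection{\bf The three inequalities}\

Let $|G|$ be a free system of positive dimension on $S$. Let $C$ be a generic irreducible element of $|G|$, and $g\geq 2$ its genus. Define
\begin{gather*}
a=\min\{t\mid tH-S\text{ is pseudo-effective}\},\\
b=\min\{t\mid tL-C\text{ is pseudo-effective}\},\\
\xi=(L\cdot C),\qquad c=\frac2\xi,\qquad\lambda=a+b.
\end{gather*}
These numbers are positive and do not depend on the general curve $C$. We have $a\leq\frac1p\leq 1$. Lemma \ref{res} gives
\begin{equation}\label{KC}
L^2\leq K_0^2,\qquad \xi\leq (K_0\cdot C)\leq(1+a)\xi.
\end{equation}

\begin{lem}\label{vol}
One has $aK_X^3\leq 3K_0^2$ and $abc\,K_X^3\leq 12$.
\end{lem}
\begin{proof}
Fact \ref{siu} gives $a\leq 3L^2/K_X^3$ on $X'$ and $b\leq 2\xi/L^2$ on $S$.
\end{proof}

\begin{lem}\label{curve}
Let $n>1+\lambda$ be an integer. For general $C$ one has $|nK_{X'}||_C\lsgeq|K_C+D|$, where $D$ is the restriction of an integral divisor on $S$ and $\deg D\geq(n-1-\lambda)\xi$.
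\end{lem}
\begin{proof}
Take $a'$ and $\Delta_1$ as in \eqref{D1}, a rational number $b'>b$, and an effective $\bQ$-divisor $\Delta_2\equiv b'L-C$. We choose $a'$, $b'$ so close to $a$, $b$ that
$$\roundup{(n-1-a'-b')\xi}=\roundup{(n-1-\lambda)\xi}>0.$$
Put $N=((n-1)K_{X'}-S)|_S$ and $\Delta=((n-1)E+\Delta_1)|_S$. Then $K_S+N=nK_{X'}|_S$ and $N-\Delta\equiv(n-1-a')L$. Apply Lemma \ref{lift} on $X'$ to $(n-1)K_{X'}$, $S$ and $(n-1)E+\Delta_1$. It shows that
\begin{equation}\label{toS}
\text{sections of }\OO_S(K_S+N)\otimes\JJ(\Delta)\text{ extend to sections of } nK_{X'}.
\end{equation}
Now take $C$ general, so that it meets $\text{Supp}(\Delta+\Delta_2)$ transversally. Apply Lemma \ref{lift} on $S$ to $N$, $C$ and $\Delta+\Delta_2$. Since $\JJ(\Delta+\Delta_2)\subset\JJ(\Delta)$, the statement follows with
$$D=(N-C-\rounddown{\Delta+\Delta_2})|_C,$$
whose degree is an integer and is at least $(n-1-a'-b')\xi$.
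\end{proof}

\begin{lem}\label{den}
Let $q$ be the denominator of $\xi$ in lowest terms. Then
$$(1+\lambda)\xi\geq 2g-1-\frac1q\geq 2g-2.$$
If $\xi<1$, then $c\leq\lambda$. If $\xi>1$, then $c\leq 1+\frac\lambda2$. In every case $c\leq\max\{2,\lambda\}$.
\end{lem}
\begin{proof}
Apply Lemma \ref{curve} to a large $n$ such that $n\xi+\frac1q$ is an integer. The system $|K_C+D|$ is then free, so its degree is at most $\rounddown{n\xi}$ by \eqref{E}. Thus
$$2g-2+(n-1-\lambda)\xi\leq\rounddown{n\xi}=n\xi-1+\frac1q,$$
which is the first assertion. If $\xi\neq1$, then $\frac1q\leq|\xi-1|$, and so $(1+\lambda)\xi\geq 3-|\xi-1|$. This reads $\lambda\xi\geq 2$ for $\xi<1$, and $(2+\lambda)\xi\geq4$ for $\xi>1$. Finally, $\xi\geq 1$ means $c\leq 2$.
\end{proof}

\begin{lem}\label{sum}
Suppose that $m\geq 4$ and $\map_m$ is not birational. Then neither $\map_m|_S$ nor the bicanonical map of $S$ is birational. Suppose moreover that one of the following holds:
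\begin{itemize}
\item[(i)] $C\in|G|$ and $|2K_S-G|\neq\emptyset$;
\item[(ii)] $|G|$ is composed of a pencil and $a+2b<m-1$.
\end{itemize}
Then $\map_m|_C$ is not birational for general $C$, and $a+b+c\geq m-1$.
\end{lem}
\begin{proof}
Call two distinct points outside $\text{Bs}|mK_{X'}|$ {\it partners} if they have the same image under $\map_m$. Let $V$ be a subvariety not contained in that base locus. Then $\map_m|_V$ is non-birational if and only if a general point of $V$ has a partner on $V$. In that case the partner can be found outside any proper closed subset of $V$ fixed in advance.

Write a general member of $|K_{X'}|$ as $S+T$, so that $T$ does not contain $S$. Take $K_1\in|K_{X'}|$ not containing $S$. Then
\begin{equation}\label{2K}
|mK_{X'}|\supset|2(K_{X'}+S)|+2T+(m-4)K_1.
\end{equation}
A general point $x\in S$ has a partner $y\in X'$, and $y$ lies on the divisor $m(S+T)$ because $x$ does. By Fact \ref{ext}, some member of the right side of \eqref{2K} misses $x$. It contains $T$, so $y\notin T$ and $y\in S$. Thus $\map_m|_S$ is not birational. Also \eqref{2K} and Fact \ref{ext} give $|mK_{X'}||_S\lsgeq|2K_S|$, so the bicanonical map of $S$ is not birational.

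Assume (i). Then $|mK_{X'}||_S\supset|G|+R$ for a fixed divisor $R$. A general point of a general $C$ has a partner in $S\setminus R$. This partner lies on $C+R$, hence on $C$.

Assume (ii). We use the notation in the proof of Lemma \ref{curve}, with $n=m$ and $a'+2b'<m-1$. Call a fibre of the pencil {\it good} if it is smooth and not contained in $\text{Supp}(\Delta+\Delta_2)$. All but finitely many fibres are good. For general $C$, the divisor $D=(N-C-\rounddown{\Delta+2\Delta_2})|_C$ has positive degree. So there is a nonzero section
$$s\in H^0(C,K_C+D)\subset H^0(C,mK_{X'}|_C).$$
If $C'$ is any other good fibre, then
$$N-C-C'-\Delta-2\Delta_2\equiv(m-1-a'-2b')L$$
is nef and big. By Lemma \ref{lift} and \eqref{toS}, some section of $mK_{X'}$ restricts to $s$ on $C$ and to $0$ on $C'$. So a point of $C$ at which $s\neq0$ has no partner on $C'$. A general point of $C$ does have a partner on a good fibre, and that fibre must be $C$.

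In both cases $\map_m|_C$ is not birational. If $a+b+c<m-1$, Lemma \ref{curve} would give $|mK_{X'}||_C\lsgeq|K_C+D|$ with $\deg D>c\xi=2$. This system is very ample, a contradiction.
\end{proof}

\section{\bf Proof of Theorem \ref{m1} (Part 1): the case $p_g(S)=1$}

\begin{claim}\label{pg1}
Suppose that $p_g(S)=1$, $m\geq4$ and $\map_m$ is not birational. Then $m\leq 3+3a$ and $(m-3)(p_g(X)-1)\leq 2$.
\end{claim}
\begin{proof}
We have $d_1=1$, since otherwise $p_g(S)\geq h^0(S,M|_S)\geq2$. Take $G=2K_0$, which is free by Fact \ref{surf}(1). Condition (i) of Lemma \ref{sum} holds, so $\map_m|_C$ is not birational. The curve $C$ is not hyperelliptic, because $|K_C|\lsgeq|3K_0||_C$ and $|3K_0|$ gives a birational map. Lemma \ref{res} gives $b\leq2(1+a)$, that is, $1+\lambda\leq 3+3a$.

Suppose $m>3+3a$. The divisor $D$ of Lemma \ref{curve}, for $n=m$, has positive degree. The degree is even since $C\sim 2K_0$. On a non-hyperelliptic curve, $|K_C+D|$ gives a birational map whenever $\deg D\geq2$. This contradiction shows that $m\leq3+3a$.

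As $a\leq\frac1p$, we get $(m-3)(p_g(X)-1)\leq(m-3)p\leq 3$. If both inequalities are equalities, then $\Gamma\cong\bP^1$ and $(m-3)M\sim 3S$. Fact \ref{ext} then gives
$$|mK_{X'}||_S\lsgeq|3(K_{X'}+S)||_S=|3K_S|.$$
So $\map_m|_S$ is birational, contrary to Lemma \ref{sum}.
\end{proof}

Suppose now that $p_g(S)=1$ and $\map_m$ is not birational for some $m\geq5$. The claim gives $m=5$, $p_g(X)=2$ and $a\geq\frac23$. By Lemma \ref{vol} and Fact \ref{surf}(1),
\begin{equation}\label{81}
K_X^3\leq\tfrac92K_0^2\leq 81.
\end{equation}

\section{\bf Proof of Theorem \ref{m1} (Part 2): the case $p_g(S)\geq2$}\label{part2}

\subsection{\bf Choice of the curve}\label{choice}\

Let $G=M|_S$ if $d_1\geq2$, and let $|G|$ be the moving part of $|K_S|$ if $d_1=1$. In both cases $|K_S-G|\neq\emptyset$. Let $e$ be the number of components of a general member of $|G|$, so that $G\equiv eC$. With $p_g=p_g(X)$ we have
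\begin{equation}\label{tab}
\begin{array}{llll}
d_1=1:\quad& a\leq\frac1{p_g-1},\quad& b\leq\frac{1+a}{e};\quad&\\[4pt]
d_1=2:& a\leq1,& b\leq\frac1e,& e\geq\deg\Sigma\geq p_g-2;\\[4pt]
d_1=3:& a\leq1,& b\leq1,& c\leq\frac2{p_g-2}\leq 1.
\end{array}
\end{equation}
The bound for $b$ in the first line follows from Lemma \ref{res}, as $K_0-G$ is effective. In the other lines it holds because $L-G$ is pseudo-effective. In the second line, $e=\deg(\Gamma/\Sigma)\deg\Sigma$. In the third, $C$ is not rational, so $\xi\geq\deg(M|_C)\geq h^0(C,M|_C)\geq p_g-2$.

In particular,
\begin{equation}\label{upper}
b\leq1+a,\qquad\lambda\leq3,\qquad\text{and}\quad \lambda\leq2\ \text{ if } p_g\geq3.
\end{equation}

\begin{claim}\label{std}
The curve $C$ has the following properties.
\begin{itemize}
\item[(1)] If $m\geq4$ and $\map_m$ is not birational, then $\lambda+c\geq m-1$, except possibly when $m=4$, $d_1=1$ and $a=1$.
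\item[(2)] If $g=2$, then $X$ has a genus 2 curve family of canonical degree $\xi$.
\end{itemize}
\end{claim}
\begin{proof}
(1) If $e=1$, condition (i) of Lemma \ref{sum} holds. If $e\geq2$, then $|G|$ is composed of a pencil. By \eqref{tab}, $a+2b$ is at most $1+2a$ for $d_1=1$, and at most $2$ for $d_1=2$. So condition (ii) holds outside the stated exception.

(2) If $|G|$ is not composed of a pencil, then $(K_S\cdot C)\geq C^2\geq2$, so $g\geq3$. Hence $|G|$ is composed of a pencil. If $d_1=2$, then $C$ is a general fibre of $f$. If $d_1=1$, it is a general fibre of the Stein factorization of the relative canonical map of $f$.
\end{proof}

\subsection{\bf Birationality of $\map_5$, $\map_6$ and $\map_7$}\

Suppose that $\map_m$ is not birational for some $m\geq5$. Then $\lambda+c\geq m-1$ by Claim \ref{std}, and $c\leq\max\{2,\lambda\}$ by Lemma \ref{den}. Therefore
\begin{equation}\label{lower}
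\lambda\geq\frac{m-1}2.
\end{equation}
Together with $a\leq 1$ and \eqref{upper}, this gives
$$a\geq\frac{\lambda-1}2\geq\frac{m-3}4,\qquad b\geq\lambda-1\geq\frac{m-3}2,\qquad c\geq m-4.$$
By Lemma \ref{vol},
\begin{equation}\label{bounds}
K_X^3\leq24\ \text{ if } m=5,\qquad K_X^3\leq\tfrac{16}3\ \text{ if } m=6.
\end{equation}

\begin{claim}\label{seven}
If $m=7$, then $X$ has a genus 2 curve family of canonical degree $\frac23$.
\end{claim}
\begin{proof}
By \eqref{upper} and \eqref{lower} we have $\lambda=3$. Hence $c=3$ and $\xi=\frac23$. Lemma \ref{den} gives $2g-2\leq\frac83$, so $g=2$ and Claim \ref{std}(2) applies.
\end{proof}

\begin{claim}\label{three}
If $p_g(X)\geq3$, then $m=5$, $p_g(X)=3$ and $K_X^3\leq6$.
\end{claim}
\begin{proof}
By \eqref{upper} and \eqref{lower} we have $m=5$ and $\lambda=2$. Hence $c=2$ and $\xi=1$. Now \eqref{tab} shows that $d_1\leq2$ and $p_g(X)=3$. If $d_1=2$, then $a=b=1$, and Lemma \ref{vol} gives $K_X^3\leq6$.

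If $d_1=1$, then $a=\frac12$, and \eqref{KC} gives $(K_0\cdot C)=1$. The moving curve $\sigma(C)$ has odd self-intersection by adjunction, so $\sigma(C)^2\geq1$. The Hodge index theorem gives $K_0^2=1$. By Lemma \ref{vol}, $K_X^3\leq3/a=6$.
\end{proof}

Parts (2) and (3) of Theorem \ref{m1} follow from Section 3, \eqref{bounds} and Claim \ref{three}. If $\map_7$ is not birational, then $p_g(S)\geq2$ by Section 3. Claims \ref{seven} and \ref{three} then give the curve family and $p_g(X)=2$. The converse follows from Lemma \ref{inv}, since $7\cdot\frac23<5$. This proves Theorem \ref{m1}. \qed

\section{\bf Characterizing the birationality of $\map_4$}\label{four}

If $X$ has a genus 2 curve family of canonical degree 1, then $\map_4$ is not birational by Lemma \ref{inv}. To prove Theorem \ref{m4}, we assume that $\map_4$ is not birational and that $X$ has no such family. We show that none of its three hypotheses holds.

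\begin{claim}\label{num}
Suppose that a generic irreducible element $C$ of a free system on $S$ satisfies
\begin{equation}\label{hyp}
\lambda\leq2,\qquad b\leq1+a,\qquad\lambda+c\geq3,\qquad(g,\xi)\neq(2,1).
\end{equation}
Then $\xi>1$, $\lambda\geq\frac43$, $a\geq\frac13$ and $K_X^3\leq\frac{108}5$.
\end{claim}
\begin{proof}
Since $\lambda\leq2$, Lemma \ref{den} shows that $\xi\geq1$, and that $\xi=1$ would force $g=2$. So $\xi>1$. The same lemma gives $c\leq1+\frac\lambda2$, whence $\lambda\geq\frac43$ and $b\geq\frac13$.

By \eqref{KC}, the integer $(K_0\cdot C)$ is at least 2, and so $c\leq1+a$. Then $3\leq a+b+c\leq2+3a$, whence $a\geq\frac13$. As $a,b\geq\frac13$ and $\frac43\leq\lambda\leq2$,
$$abc\geq\tfrac13\left(\lambda-\tfrac13\right)(3-\lambda)\geq\tfrac59.$$
Lemma \ref{vol} gives the bound for $K_X^3$.
\end{proof}

\subsection{\bf $\map_4$ in the case $p_g(X)\geq4$}\

Claim \ref{pg1} gives $p_g(S)\geq2$. The curve of \ref{choice} satisfies \eqref{hyp}, by \eqref{tab}, \eqref{upper} and Claim \ref{std}. Hence $K_X^3\leq\frac{108}5$.

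Suppose $p_g(X)\geq5$. In \eqref{tab}, the inequality $a\geq\frac13$ excludes $d_1=1$, and $c\geq 3-\lambda\geq1$ excludes $d_1=3$. So $d_1=2$, and $\frac43\leq\lambda\leq1+\frac1e$ forces $e=3$ and $\lambda=\frac43$. Thus $c\geq\frac53$ and $1<\xi\leq\frac65$.

Moreover $\Gamma\to\Sigma$ is birational and $\Sigma$ is a nondegenerate cubic surface in $\bP^4$. Such a surface has minimal degree, so it is a rational normal scroll, possibly a cone. After blowing up $X'$, its ruling induces a fibration $X'\to\bP^1$ whose general fibre $F$ is swept out by the curves $C$. Any two lines of the ruling lie in a hyperplane, so $\frac12H-F$ is pseudo-effective. Let $j$ be the degree on $C$ of the canonical class of the minimal model of $F$. Lemma \ref{res}, applied to $F$, gives
$$1<\xi\leq j\leq\tfrac32\xi\leq\tfrac95.$$
This is impossible, since $j$ is an integer. So $p_g(X)=4$.

\subsection{\bf $\map_4$ in the case $p_g(X)=2,\ 3$}\label{last}\

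Suppose $K_X^3>81$. By Claim \ref{num}, any curve satisfying \eqref{hyp} gives a contradiction.

If $d_1=2$, then $p_g(X)=3$ and the curve of \ref{choice} satisfies \eqref{hyp}.

If $d_1=1$ and $K_0^2\leq9$, then $a<\frac13$ by Lemma \ref{vol}. So $p_g(S)\geq2$ by Claim \ref{pg1}. The curve of \ref{choice} has $\lambda\leq1+2a<2$, and again satisfies \eqref{hyp}.

Finally, let $d_1=1$ and $K_0^2\geq10$. By Lemma \ref{sum} and Fact \ref{surf}(2), $S_0$ has a genus 2 fibration. It has only one, because fibres $C_1$, $C_2$ of two different ones would give
$$16=(K_{S_0}\cdot(C_1+C_2))^2\geq K_{S_0}^2\,(C_1+C_2)^2\geq20$$
by the Hodge index theorem. The same holds on the geometric generic fibre of $f$. There the fibration is Galois invariant, being unique, so it is defined over $k(\Gamma)$. It therefore yields a genus 2 curve family on $X$.

Let $C$ be a general fibre of the genus 2 fibration on $S$. Then $\xi\neq1$ by our assumption on $X$. Since $(K_0\cdot C)=2$, Fact \ref{siu} shows that $K_0-\frac52C$ is pseudo-effective. Lemma \ref{res} gives $b\leq\frac25(1+a)\leq\frac45$. Hence $\lambda<2$ and $a+2b<3$, and Lemma \ref{sum}(ii) gives $\lambda+c\geq3$. So \eqref{hyp} holds. This proves Theorem \ref{m4}. \qed

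\begin{rem}
The last curve also lowers the bound $81$ in Theorem \ref{m1}(3) to $\frac{81}2$. Suppose that $\map_5$ is not birational and $K_0^2\geq10$. As in \ref{last}, $S$ has a genus 2 fibration whose fibre satisfies $\lambda<2$ and $a+2b<3$. Then $c\leq2$ by Lemma \ref{den}, while $\lambda+c\geq4$ by Lemma \ref{sum}, which is absurd. So $K_0^2\leq9$, and the assertion follows from \eqref{81} and \eqref{bounds}.
\end{rem}

\end{document}
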